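\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lb}{\overline{\Lambda}}
\DeclareMathOperator{\ord}{ord}

\title{\bf A Short Proof of Finiteness of Stationary Configurations of the Planar Four-vortex Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu proved that four point vortices with arbitrary nonzero vorticities have finitely many equilibria, rigidly translating configurations and relative equilibria, and finitely many collapse configurations for each collapse constant. We give a short, self-contained proof of this theorem, including its complex version. A continuum of central configurations would have a pole. Only three diagrams can occur at a pole, and each is impossible for all real vorticities. No computer algebra is used.

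\medskip
\noindent{\bf 2020 AMS Subject Classification:} 76B47, 70F10, 70F15.
\end{abstract}

\section{Introduction}

The planar $N$-vortex problem, which goes back to Helmholtz \cite{He}, describes points $z_1,\dots,z_N\in\C$ carrying vorticities $\Gamma_1,\dots,\Gamma_N\in\R\setminus\{0\}$. With a suitable choice of time, they move according to
\begin{equation}\label{motion}
\dot z_n=\mathbf{i}V_n,\qquad V_n=\sum_{j\ne n}\frac{\Gamma_j}{\overline z_n-\overline z_j}.
\end{equation}
O'Neil \cite{O87} calls a configuration of distinct points \emph{stationary} if, for some $\Lambda\in\C$,
\begin{equation}\label{stationary}
V_j-V_k=\Lambda(z_j-z_k)\qquad\text{for all }j,k.
\end{equation}
These configurations keep their shape as they move. They are the equilibria and rigidly translating configurations ($\Lambda=0$), the relative equilibria ($\Lambda\in\R\setminus\{0\}$) and the collapse configurations ($\Lambda\notin\R$). They are counted up to translation, rotation and dilation.

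Roberts \cite{Ro} found a continuum of relative equilibria for $N=5$, so finiteness for all vorticities is special to small $N$. For $N=4$, O'Neil \cite{O07} and Hampton and Moeckel \cite{HM} independently proved finiteness of relative equilibria outside explicit exceptional sets of vorticities. The computer-assisted results of \cite{HM} include the following.

\begin{theorem}[Hampton--Moeckel]
Four vortices have finitely many equilibria and rigidly translating configurations. They have finitely many relative equilibria if the total vorticity is zero, or if no two and no three of the vorticities sum to zero.
\end{theorem}

Yu \cite{Yu} removed the exceptions and treated collapse as well.

\begin{theorem}[Yu]\label{main}
Let $\Gamma_1,\dots,\Gamma_4$ be nonzero real numbers. For every $\Lambda\in\C$, the four-vortex problem has finitely many stationary configurations with constant $\Lambda$. In particular it has finitely many equilibria, rigidly translating configurations and relative equilibria.
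\end{theorem}

Collapse configurations are counted in \cite{Yu} with $\Lambda$ prescribed, as is made explicit in \cite[Theorem 1.1]{Yu2} and \cite{YZ}. This convention cannot be dropped; see Remark \ref{fixed}.

The purpose of this paper is to give a simple proof of Theorem \ref{main}. Like Yu, we prove finiteness in the complex domain (Theorem \ref{complex}). We do not discuss upper bounds.

Yu adapts the method of Albouy and Kaloshin \cite{AK}, which follows a complex continuum of solutions to its singularities. In the 2021 arXiv version of \cite{Yu}, all singular sequences are classified, in part by a Gr\"obner basis computation, and ten diagrams remain. The constraints that they impose on the vorticities are then compared with one another. Two exceptional families of vorticities are left to a computer, and the case $\Lambda=0$ is taken from \cite{HM}.

We also follow a complex continuum, using series solutions as in \cite{HM}, but we look at it only near a single pole. A comparison of closest pairs then leaves three diagrams, which correspond to Diagrams I, III and VII of \cite{Yu}. Our main tool for excluding them is a residue relation. For real $\Lambda$ this relation is due to Xue \cite{Xue}, who used it to prove finiteness of relative equilibria for all $N$ and generic vorticities; we extend it to complex $\Lambda$. What is new here is the direct reduction to three diagrams, and the fact that each of them is contradictory by itself, for all real vorticities. Thus no diagrams have to be compared and no exceptional vorticities arise.

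Section 2 fixes the notation, and Section 3 gives three rules for series solutions. Section 4 finds the three diagrams and Section 5 excludes them. Section 6 proves Theorem \ref{main}.

\section{Preliminaries}

From now on $N=4$. We write
\[
\Gamma=\sum_n\Gamma_n,\qquad L=\sum_{j<k}\Gamma_j\Gamma_k,\qquad \Gamma_{jk}=\Gamma_j+\Gamma_k,
\]
and $x_{jk}=x_k-x_j$ for the differences of the entries of a vector $x$ of positions.

\subsection{Two identities}

Let $z=(z_1,\dots,z_4)$ have distinct entries in a field containing $\C$, and put
\[
u_n(z)=\sum_{j\ne n}\frac{\Gamma_j}{z_{jn}}.
\]
For $z\in\C^4$ we have $V_n=u_n(\overline z)=\overline{u_n(z)}$. Grouping terms by pairs gives, for every vector $x$,
\begin{equation}\label{pairing}
\sum_n\Gamma_nu_n(z)\,x_n=\sum_{j<k}\Gamma_j\Gamma_k\frac{x_{jk}}{z_{jk}}.
\end{equation}
In particular $\sum\Gamma_nu_n(z)=0$ and $\sum\Gamma_nu_n(z)z_n=L$. Subtracting $u_1$ from $u_2$ gives
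\begin{equation}\label{difference}
z_{12}\bigl(u_2(z)-u_1(z)\bigr)=\Gamma_{12}-z_{12}^2\left(\frac{\Gamma_3}{z_{13}z_{23}}+\frac{\Gamma_4}{z_{14}z_{24}}\right),
\end{equation}
and likewise for the other pairs.

\subsection{Complex central configurations}

Fix $\Lambda\ne0$. After a translation, \eqref{stationary} reads $\Lambda z_n=V_n$. As in \cite{AK,Yu}, we replace $\overline z$ by an independent vector $w$. A \emph{complex central configuration} is a solution of
\begin{equation}\label{system}
\Lambda z_n=u_n(w),\qquad \Lb w_n=u_n(z)\qquad(1\le n\le4),
\end{equation}
with $z_{jk}\ne0$ and $w_{jk}\ne0$ for $j\ne k$. The system is invariant under $(z,w)\mapsto(az,w/a)$. It is also invariant under the exchange $(z,w,\Lambda)\mapsto(w,z,\Lb)$, which is what we mean by ``symmetry'' below.

Put $I=\sum\Gamma_nz_nw_n$ and $s_{jk}=z_{jk}w_{jk}$. By \eqref{pairing}, every solution satisfies
\begin{equation}\label{integrals}
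\sum_n\Gamma_nz_n=\sum_n\Gamma_nw_n=0,\qquad \Lambda I=\Lb I=L.
\end{equation}
Hence $I$ is a fixed constant, and $\Lambda$ is real unless $L=0$. By \eqref{difference},
\begin{equation}\label{s12}
\Lb s_{12}=\Gamma_{12}-\sum_{l=3,4}\frac{\Gamma_lz_{12}^2}{z_{1l}z_{2l}},\qquad
\Lambda s_{12}=\Gamma_{12}-\sum_{l=3,4}\frac{\Gamma_lw_{12}^2}{w_{1l}w_{2l}}.
\end{equation}

\subsection{Laurent series}

The following standard fact is all the algebraic geometry we need (see \cite{Mu}).

\begin{lemma}\label{curve}
If a system of polynomial equations and inequations has infinitely many solutions in $\C^m$, then it has a nonconstant solution in the field of meromorphic functions on some compact connected Riemann surface.
\end{lemma}

Indeed, the solution set contains an irreducible algebraic curve, and one takes the coordinate functions on the normalization of its projective closure. A nonconstant meromorphic function on this surface has a pole. Expanding in a local coordinate $t$ at the pole, we get a solution in the field $K=\C((t))$ of Laurent series.

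The \emph{size} of $f\in K$ is $\|f\|=e^{-\ord f}$, with $\|0\|=0$. Size is multiplicative, and nonzero constants have size $1$. We have $\|f+g\|\le\max(\|f\|,\|g\|)$, with equality if $\|f\|\ne\|g\|$. We write $O(\rho)$ for a series of size at most $\rho$, and $o(\rho)$ for one of size less than $\rho$. Finally, $f\sim g$ means $\|f-g\|<\|g\|$.

\section{Rules for series solutions}

For $z\in K^4$ with distinct entries, let
\[
d_z=\min_{j<k}\|z_{jk}\|,\qquad D_z=\max_{j<k}\|z_{jk}\|.
\]
A pair $\{j,k\}$ is \emph{$z$-closest} if $\|z_{jk}\|=d_z$. The relation $\|z_{jk}\|\le d_z$ is an equivalence relation on the four indices, and the size of $z_{jk}$ for inequivalent $j,k$ depends only on their classes. This gives the first rule.

\begin{description}
\item[Rule I.] If $d_z<D_z$, the $z$-closest pairs are either a single pair (\emph{type A}), two disjoint pairs (\emph{type B}), or the three pairs of a triple (\emph{type C}). In types B and C, all other pairs have $\|z_{jk}\|=D_z$.
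\end{description}

The second rule is read off from the definition of $u_n=u_n(z)$ and from \eqref{difference}.

\begin{description}
\item[Rule II.] We always have $\|u_n\|\le1/d_z$, and the inequality is strict if $n$ belongs to no $z$-closest pair. If $z$ is of type A or B and $\{1,2\}$ is $z$-closest, then
\[
\|u_1\|=\|u_2\|=1/d_z,\qquad \Gamma_1u_1\sim-\Gamma_2u_2,\qquad z_{12}(u_2-u_1)=\Gamma_{12}+o(1).
\]
\end{description}

The third rule is the residue relation; compare \cite[Section 3.1]{Xue}.

\begin{description}
\item[Rule III.] Every solution of \eqref{system} in $K$ satisfies
\[
\Lambda\sum_{j<k}\Gamma_j\Gamma_k\log\|z_{jk}\|+\Lb\sum_{j<k}\Gamma_j\Gamma_k\log\|w_{jk}\|=0.
\]
\end{description}

\begin{proof}
Let a prime denote $d/dt$. Apply \eqref{pairing} to $z$ with $x=z'$, and to $w$ with $x=w'$. Then
\[
\Lambda\sum_{j<k}\Gamma_j\Gamma_k\frac{z_{jk}'}{z_{jk}}+\Lb\sum_{j<k}\Gamma_j\Gamma_k\frac{w_{jk}'}{w_{jk}}
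=\Lambda\Lb\sum_n\Gamma_n(w_nz_n'+z_nw_n')=\Lambda\Lb I'=0.
\]
The coefficient of $t^{-1}$ in $f'/f$ is $\ord f=-\log\|f\|$.
\end{proof}

\begin{definition}
A solution of \eqref{system} in $K$ is \emph{singular} if $D_zD_w>1$.
\end{definition}

For any solution, Rule II gives $D_w\le\max\|w_n\|\le1/d_z$, and by symmetry $D_z\le1/d_w$. So a singular solution satisfies
\begin{equation}\label{small}
d_z<D_z,\qquad d_w<D_w,\qquad d_zd_w<1.
\end{equation}
In particular, each of $z$ and $w$ has one of the three types.

\section{Possible diagrams}

The \emph{diagram} of a singular solution records its $z$-closest and $w$-closest pairs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[zz/.style={red,very thick},ww/.style={blue,thick,dashed}]
\foreach \x/\p in {0/A,4.5/B,9/C}{
\node (\p1) at (\x,1.5) {1};
\node (\p2) at (\x+2,1.5) {2};
\node (\p3) at (\x+2,0) {3};
\node (\p4) at (\x,0) {4};
\node at (\x+1,-0.8) {Diagram \p};}
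\draw[zz] (A1)--(A2); \draw[ww] (A3)--(A4);
\draw[zz] (B1)--(B2) (B3)--(B4); \draw[ww] (B1)--(B4) (B2)--(B3);
\draw[zz] (C1)--(C2) (C2)--(C3) (C1)--(C3);
\draw[ww] (C1) to[bend left=20] (C2);
\draw[ww] (C2) to[bend left=20] (C3);
\draw[ww] (C3) to[bend left=20] (C1);
\end{tikzpicture}
\caption{Solid lines join $z$-closest pairs and dashed lines join $w$-closest pairs.}
\label{fig}
\end{figure}

\begin{proposition}\label{diagrams}
After renumbering, a singular solution has one of the diagrams of Figure \ref{fig}:
\begin{center}
\begin{tabular}{cccc}
Diagram & $z$-closest pairs & $w$-closest pairs & vorticities\\ \hline
A & $12$ & $34$ & $\Gamma_{12}\Gamma_{34}\ne0$\\
B & $12,\ 34$ & $14,\ 23$ & $\Gamma_1\Gamma_3=\Gamma_2\Gamma_4$\\
C & $12,\ 13,\ 23$ & $12,\ 13,\ 23$ & $\Gamma_1+\Gamma_2+\Gamma_3=0$
\end{tabular}
\end{center}
Every other $z_{jk}$ has size $D_z$, and every other $w_{jk}$ has size $D_w$. In Diagrams A and B, moreover, $d_zD_w=d_wD_z=1$.
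\end{proposition}

\begin{proof}
{\bf Case 1: $z$ is of type A,} with closest pair $\{1,2\}$. By Rule II, $w_1$ and $w_2$ have size $1/d_z$, while $w_3$ and $w_4$ are smaller. So $w_{13},w_{14},w_{23},w_{24}$ have size $1/d_z$, and $w_{34}$ is smaller.

If $\Gamma_{12}=0$, the first formula in \eqref{s12} gives $\|s_{12}\|<1$, and the second gives
\[
\|s_{12}\|\le\|w_{12}\|^2d_z^2=\|s_{12}\|^2.
\]
This is impossible since $s_{12}\ne0$. So $\Gamma_{12}\ne0$, and the first formula gives $\|s_{12}\|=1$, that is, $\|w_{12}\|=1/d_z$.

Thus $w$ is of type A with closest pair $\{3,4\}$, and all other $w_{jk}$ have size $D_w=1/d_z$. The same argument applied to $w$ gives the remaining assertions for Diagram A. By symmetry, $z$ is of type A if and only if $w$ is.

\medskip
{\bf Case 2: $z$ is of type B,} with closest pairs $\{1,2\}$ and $\{3,4\}$. Then $w$ is of type B or C.

Suppose that $\Gamma_{12}=0$. The first formula in \eqref{s12} gives $\|w_{12}\|\le d_z/D_z^2<1/D_z<D_w$. So $\{1,2\}$ is also $w$-closest, by Rule I, and $d_w\le d_z/D_z^2$. If $w$ is of type B, then symmetry gives $d_z\le d_w/D_w^2$, whence $D_zD_w\le1$, a contradiction. If $w$ is of type C, the sum in the second formula of \eqref{s12} has one term of size $1$ and one smaller term. Then $d_zd_w=\|s_{12}\|=1$, contrary to \eqref{small}.

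So $\Gamma_{12}\ne0$, and likewise $\Gamma_{34}\ne0$. Rule II now gives $\|w_{12}\|=\|w_{34}\|=1/d_z$, which must equal $D_w$. Every triple contains $\{1,2\}$ or $\{3,4\}$, so $w$ is not of type C. It is therefore of type B, and we may take its closest pairs to be $\{1,4\}$ and $\{2,3\}$. By symmetry, $d_wD_z=1$.

All $w_n$ have size $1/d_z>d_w$, so $w_1\sim w_4$ and $w_2\sim w_3$. By Rule II, $\Gamma_1w_1\sim-\Gamma_2w_2$ and $\Gamma_4w_4\sim-\Gamma_3w_3$. Dividing, we get $\Gamma_1/\Gamma_4=\Gamma_2/\Gamma_3$. This is Diagram B.

\medskip
{\bf Case 3: $z$ is of type C,} with triple $\{1,2,3\}$. By the first two cases and symmetry, $w$ is also of type C. We have $\|w_4\|=\|u_4(z)\|\le1/D_z<D_w$, and hence $\max\|w_n\|=D_w$. Since $\sum\Gamma_nw_n=0$, this maximum is attained at least twice. So at least two of the $w_{j4}$ have size $D_w$, and the triple of $w$ cannot contain $4$. It is therefore $\{1,2,3\}$, and $w_1\sim w_2\sim w_3$ have size $D_w$. The leading term of $\sum\Gamma_nw_n=0$ gives $\Gamma_1+\Gamma_2+\Gamma_3=0$. This is Diagram C.
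\end{proof}

\section{Exclusion of the diagrams}

\begin{proposition}\label{none}
The system \eqref{system} has no singular solution.
\end{proposition}

The proof occupies this section. Given a singular solution, let $L_z$ be the sum of $\Gamma_j\Gamma_k$ over the $z$-closest pairs, and define $L_w$ likewise. By Proposition \ref{diagrams}, Rule III takes the form
\begin{equation}\label{balance}
\Lambda\Bigl(L\log D_z+L_z\log\frac{d_z}{D_z}\Bigr)+\Lb\Bigl(L\log D_w+L_w\log\frac{d_w}{D_w}\Bigr)=0.
\end{equation}

\subsection{Diagram C}

Here $L=L_z=L_w=-\frac12(\Gamma_1^2+\Gamma_2^2+\Gamma_3^2)\ne0$, so $\Lambda$ is real. Then \eqref{balance} says that $d_zd_w=1$, contrary to \eqref{small}.

\subsection{A constraint common to Diagrams A and B}

Put $\epsilon=1/(D_zD_w)<1$. In both diagrams $d_z/D_z=d_w/D_w=\epsilon$. Since $\Lb L=\Lambda L$ by \eqref{integrals}, equation \eqref{balance} becomes
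\[
\Lambda L=\Lambda L_z+\Lb L_w.
\]
Now $L-L_z-L_w$ equals $\Gamma_{12}\Gamma_{34}$ in Diagram A and $2\Gamma_1\Gamma_3$ in Diagram B. It is nonzero in both, so $\Lambda$ is not real. Hence $L=0$, and taking imaginary parts gives $L_z=L_w$. Therefore
\begin{equation}\label{constraint}
L=0,\qquad L_z=L_w=
\begin{cases}
-\frac12\Gamma_{12}\Gamma_{34}&\text{in Diagram A},\\
-\Gamma_1\Gamma_3&\text{in Diagram B}.
\end{cases}
\end{equation}
We shall use twice the fact that
\begin{equation}\label{real}
(x+y)^2\ne xy\qquad\text{for nonzero real }x,y.
\end{equation}

\subsection{Diagram B}

Take $x=\Gamma_1\Gamma_2$ and $y=\Gamma_3\Gamma_4$. Then $x+y=L_z=-\Gamma_1\Gamma_3$, while $xy=(\Gamma_1\Gamma_3)^2$ because $\Gamma_2\Gamma_4=\Gamma_1\Gamma_3$. This contradicts \eqref{real}.

\subsection{Diagram A}

By \eqref{constraint}, $\Gamma_1\Gamma_2=\Gamma_3\Gamma_4=-\frac12\Gamma_{12}\Gamma_{34}$. If $\Gamma_3=\Gamma_4$, this gives $\Gamma_{12}=-\Gamma_3$ and so $\Gamma_{12}^2=\Gamma_1\Gamma_2$, contrary to \eqref{real}. As $\Gamma_{34}\neq0$, we conclude that $\Gamma_3^2\ne\Gamma_4^2$. Likewise $\Gamma_1^2\ne\Gamma_2^2$. Also $\Gamma\ne0$, because $\Gamma^2=2L+\sum\Gamma_n^2>0$.

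Using \eqref{integrals}, put
\[
P=\Gamma_3z_3+\Gamma_4z_4=-(\Gamma_1z_1+\Gamma_2z_2),\qquad
Q=\Gamma_3w_3+\Gamma_4w_4=-(\Gamma_1w_1+\Gamma_2w_2).
\]
Rule II applied to $w$ shows that $z_3,z_4$ have size $1/d_w=D_z$, that $z_1,z_2$ are smaller, and that $\Gamma_3z_3\sim-\Gamma_4z_4$. In $\Lb Q=\Gamma_3u_3(z)+\Gamma_4u_4(z)$ the two terms in $z_{34}$ cancel, so
\[
\Lb Q=\sum_{j=1,2}\,\sum_{l=3,4}\frac{\Gamma_j\Gamma_l}{z_{jl}}
=\Gamma_{12}\Bigl(\frac{\Gamma_3}{z_3}+\frac{\Gamma_4}{z_4}\Bigr)+o(1/D_z)
=\frac{\Gamma_{12}(\Gamma_3^2-\Gamma_4^2)}{\Gamma_3z_3}+o(1/D_z).
\]
Thus $\|Q\|=1/D_z$. By symmetry $\|P\|=1/D_w$, and so $\|PQ\|=\epsilon$.

On the other hand, we have the identity $\Gamma_{12}(\Gamma_1z_1w_1+\Gamma_2z_2w_2)=\Gamma_1\Gamma_2s_{12}+PQ$ and its analogue for the pair $\{3,4\}$. Together they give
\[
I=\frac{\Gamma_1\Gamma_2}{\Gamma_{12}}s_{12}+\frac{\Gamma_3\Gamma_4}{\Gamma_{34}}s_{34}+\frac{\Gamma}{\Gamma_{12}\Gamma_{34}}PQ.
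\]
Here $I$ is constant. By \eqref{s12} and its analogue for $\{3,4\}$, we have $\Lb s_{12}=\Gamma_{12}+O(\epsilon^2)$ and $\Lambda s_{34}=\Gamma_{34}+O(\epsilon^2)$. Hence $PQ$ is a constant plus $O(\epsilon^2)$. Its size is then either $1$ or at most $\epsilon^2$, and cannot be $\epsilon$. This contradiction proves Proposition \ref{none}.\qed

\section{Finiteness results}

\subsection{Relative equilibria and collapse configurations}

\begin{theorem}\label{complex}
For all nonzero real $\Gamma_1,\dots,\Gamma_4$ and every $\Lambda\ne0$, there are finitely many complex central configurations $(z,w)\in\C^8$ with $z_{12}=1$.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{curve} gives a nonconstant meromorphic solution of \eqref{system} with $z_{12}=1$. If all $w_{jk}$ were constant, then by \eqref{system} so would be $z$, and then $w$. So some $w_{jk}$ has a pole. Expanding there, we get a solution in $K$ with $D_w>1$ and $D_z\ge\|z_{12}\|=1$. This contradicts Proposition \ref{none}.
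\end{proof}

\subsection{Equilibria and rigidly translating configurations}

For $\Lambda=0$ we follow a continuum to the collision of a well-chosen pair. This idea also underlies O'Neil's criteria in \cite{O06}; see \cite[Section 3]{YZ}.

\begin{theorem}\label{zero}
For all nonzero real $\Gamma_1,\dots,\Gamma_4$, the equations $u_1(z)=\dots=u_4(z)$ have finitely many solutions $z\in\C^4$ with distinct entries, up to translation, rotation and dilation.
\end{theorem}

\begin{proof}
Number the vortices so that $\Gamma_1^2$ is the largest of the $\Gamma_n^2$, and normalize by $z_1=0$, $z_2=1$. If there are infinitely many solutions, Lemma \ref{curve} gives a solution in $K$ in which $z_3$ or $z_4$ has a pole. Then $\|z_{12}\|=1<D_z$, so $z$ has one of the three types.

Type A is impossible, since by Rule II the $u_n$ would not all have the same size.

In type B, the closest pairs are $\{1,2\}$ and $\{3,4\}$, and Rule II gives $\Gamma_{12}=\Gamma_{34}=0$. Then \eqref{difference} reduces to $z_3(z_3-1)=z_4(z_4-1)$, so $z_3+z_4=1$. This is impossible because $z_3\sim z_4$ have size $D_z>1$.

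In type C, we may take the triple to be $\{1,2,3\}$. Then $z_1,z_2,z_3$ are $O(1)$ and $\|z_4\|>1$, so the common value $c=u_4$ of the $u_n$ is $o(1)$. Identity \eqref{pairing} with $x=(z_1,z_2,z_3,0)$ now reads $o(1)=\Gamma_1\Gamma_2+\Gamma_1\Gamma_3+\Gamma_2\Gamma_3+o(1)$. Hence this constant vanishes, and
\[
(\Gamma_1+\Gamma_2+\Gamma_3)^2=\Gamma_1^2+\Gamma_2^2+\Gamma_3^2>\Gamma_4^2.
\]
It follows that $\Gamma\ne0$ and that $c\sim(\Gamma_1+\Gamma_2+\Gamma_3)/z_4\ne0$. But $\Gamma c=\sum\Gamma_nu_n=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The case $\Lambda=0$ is Theorem \ref{zero}. Let $z$ be stationary with constant $\Lambda\ne0$, and translate it so that $\Lambda z_n=V_n$. Then $(z/z_{12},\,z_{12}\overline z)$ is one of the finitely many solutions in Theorem \ref{complex}, and its first component determines $z$ up to rotation and dilation. Finally, a dilation by $r>0$ divides $\Lambda$ by $r^2$, so all relative equilibria are accounted for by $\Lambda=\pm1$.\qed

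\begin{remark}\label{fixed}
If $L\ne0$, there are no collapse configurations by \eqref{integrals}, so the total number of stationary configurations is finite. If $L=0$, it is necessary in general to prescribe $\Lambda$, as the parallelograms of Novikov and Sedov \cite{NS} show. Take the vorticities $(1,1,\kappa,\kappa)$ with $\kappa=\sqrt3-2$, and $z=(1,-1,b,-b)$ with $|b|^2=-1/\kappa$. Then
\[
u_1=-u_2=\frac12+\frac{2\kappa}{1-b^2},\qquad u_3=-u_4=\frac{\kappa}{2b}+\frac{2b}{b^2-1}.
\]
So $u_1+\kappa bu_3=\frac12(\kappa^2+4\kappa+1)=0$, that is, $u_3=u_1\overline b$. Thus $z$ is stationary with $\Lb=u_1$, and it is a collapse configuration whenever $b^2\notin\R$. This is a continuum of inequivalent configurations along which $\Lambda$ varies. In particular, the stronger statement in the preprint \cite{Yu2}, where $\Lambda$ is not prescribed, does not hold for all vorticities.
\end{remark}

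\section{Conclusion}

Finiteness of four-vortex central configurations follows from a local statement: no Laurent series solution has $D_zD_w>1$. The residue relation excludes one of the three possible diagrams at once. With the inequality \eqref{real} it excludes a second, and one further term of the angular impulse $I$ excludes the third. Rule III holds for every $N$. What is special to four vortices is the short list in Proposition \ref{diagrams}.

\end{document}
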